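\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\newcommand{\cj}[2]{{}^{#1}\!#2}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title{A short construction of large localizations of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Prze\'zdziecki proved that certain finite groups, among them $M_{11}$, have
arbitrarily large localizations which are generated by the finite group and
one abelian subgroup, and which have large abelian quotients. We give a short
proof of his theorem. It uses only basic facts about trees and stationary sets,
and it does not need $E$-rings.
\end{abstract}

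\maketitle

\section{Introduction}

An inclusion of groups $S\to L$ is {\em closed} if every homomorphism $S\to L$
has exactly one extension to an endomorphism of $L$. The target of a closed
inclusion is the value at $S$ of a localization functor
\cite[Lemma 2.1]{casacuberta}, so such inclusions show how far a localization
can move a group.

In Section \ref{s-proof} we reprove, with the same hypotheses and conclusions,
the main theorem of Prze\'zdziecki \cite{large}. For suitable finite groups $S$
it gives closed inclusions $S\to L$ with $L$ arbitrarily large, generated by
$S$ and an abelian group $E$, and mapping onto the quotient of $E$ by an
infinite cyclic subgroup.

Libman \cite{libman} found the first infinite localizations of finite groups.
Arbitrarily large ones were built by G\"obel, Rodr\'iguez and Shelah
\cite{grs,gs}, and later from graphs of groups by Prze\'zdziecki \cite{graphs}.
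In these large examples the target is the normal closure of the finite group,
so they do not give the theorem of \cite{large}. Recently Ivanov and Kadantsev
\cite{ik} obtained infinite non-nilpotent localizations of finite $p$-groups.

From \cite{large} we keep the shape $L=E*_Z(M*_NS)$ of the target, the idea of
gluing $E$ along a product $cb$ with $c\in M$ and $b\in S$, and the use of
divisibility to locate the images of $E$. Our groups $M$ and $E$ are different,
and the proof becomes simpler in three places.

First, in \cite{large} the group $M$ is made by adjoining to $N$ a $p$-th root
of an element. We take the direct product of $N$ with a cyclic group of order
prime to $|S|$. The theorems of Schur--Zassenhaus and Hall are then not needed,
and the new generator is controlled by a centralizer. Amalgams with a direct
product as a factor occur already in \cite{gs}, and self-normalizing edge groups
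serve a similar purpose in \cite{graphs}.

Second, one path of length two in the tree of $M*_NS$ has trivial stabilizer,
and this gives a quick way to compare axes (Lemma \ref{l-axes}). That single
lemma replaces both the normalizer computation of \cite{large} and its
arguments with reduced words and conjugacy theorems.

Third, \cite{large} quotes the large $E$-rings of Dugas, Mader and Vinsonhaler
\cite{dmv}, which rest on Shelah's Black Box. We need only a weaker, older fact
about abelian groups, and we prove it in full in Section \ref{s-abelian}. A
reader content to quote \cite{dmv} may skip the proofs in that section.

\section{Bass-Serre theory}

We write $e$ for the identity element and $\cj{g}{X}$ for $gXg^{-1}$. Let
$G=G_1*_HG_2$. The graph $T_G$ has as vertices the cosets $gG_1$ and $gG_2$,
said to be of {\em type} $G_1$ and $G_2$, and as edges the cosets $gH$, where
$gH$ joins $gG_1$ to $gG_2$. Left multiplication is an action of $G$ which
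preserves types. A {\em line} is a doubly infinite path without backtracking.
We use three facts from \cite[Chapter I, \S\S1.2, 4.1, 4.3, 6.4]{serre}.

\begin{itemize}
\item[(T1)] The factors embed in $G$ with $G_1\cap G_2=H$, and $T_G$ is a tree.
\item[(T2)] Each finite subgroup of $G$ lies in a conjugate of a factor.
\item[(T3)] An element of $G$ fixes no vertex if and only if it acts on some
line as a nontrivial translation. This line is unique. It is called the
{\em axis} of the element, and is also the axis of its nontrivial powers.
\end{itemize}

\begin{lemma}\label{l-tree}
\begin{itemize}
\item[(a)] If $g\in G\smallsetminus G_1$ then $G_1\cap\cj{g}{G_1}$ is conjugate
to a subgroup of $H\cap\cj{k}{H}$ for some $k\in G_2\smallsetminus H$.
\item[(b)] Let $n>1$ and let $B\subseteq G$ be an $n$-divisible abelian
subgroup. Then each element of $B$ fixes a vertex of $T_G$.
\end{itemize}
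\end{lemma}

\begin{proof}
(a) The intersection fixes the geodesic from $G_1$ to $gG_1$. Its first two
edges are $hH$ and $hkH$ for some $h\in G_1$ and $k\in G_2\smallsetminus H$.

(b) If $y=w^m$ fixes no vertex then neither does $w$, so $y$ translates its axis
by a positive multiple of $m$. This cannot hold for all powers $m$ of $n$.
\end{proof}

\section{Large rigid abelian groups}\label{s-abelian}

The result of this section is essentially Shelah's \cite{shelah}, and so is the
method of stationary sets; see also Corner \cite{corner}. Recording ordinals by
decreasing sequences (compare \cite{es}) and marking subspaces by primes are
also known devices. We claim no novelty here.

Let $\lambda$ be a regular uncountable cardinal and $W$ the set of ordinals
below $\lambda$ of cofinality $\omega$. We use two textbook facts
\cite[Chapter 8]{jech}. The set $W$ is a union of $\lambda$ disjoint stationary
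subsets of $\lambda$. For any function $m:\lambda\to\lambda$, every stationary
set contains a $\delta$ such that $m(\alpha)<\delta$ for all $\alpha<\delta$.

\begin{lemma}\label{l-linear}
A free abelian group $F$ of rank $\lambda$ has a countable set $\Theta$ of
endomorphisms such that only scalar linear maps of $V=\mathbb{Q}\otimes F$
commute with all of $\Theta$.
\end{lemma}

\begin{proof}
Take as a basis of $F$ the nonempty finite strictly decreasing sequences
$[\alpha_1,\dots,\alpha_k]$ of ordinals below $\lambda$. Choose a map
$u:W\to F$ all of whose fibres are stationary. For $\delta\in W$ choose
$\delta_0<\delta_1<\cdots$ with supremum $\delta$. Let $\Theta$ consist of the
maps $D$, $U$ and $R_j$ $(j<\omega)$ given by
\begin{gather*}
D[\alpha_1,\dots,\alpha_k]=[\alpha_1,\dots,\alpha_{k-1}]\quad(k\geq2),\\
U[\delta]=u(\delta),\qquad R_j[\delta]=[\delta_j]\quad(\delta\in W),
\end{gather*}
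each being zero on the remaining basis elements. Let $\phi:V\to V$ be linear and
commute with $\Theta$.

Put $V_0=V$ and $V_{\gamma+1}=DV_\gamma$, and take intersections at limit
ordinals. By induction, $\phi V_\gamma\subseteq V_\gamma$, and $V_\gamma$ is
spanned by the sequences whose last entry is at least $\gamma$.

Let $m(\alpha)<\lambda$ bound all the ordinals which occur in $\phi[\alpha]$.
Given $x\in F$, pick $\delta\in u^{-1}(x)$ with $m(\alpha)<\delta$ for all
$\alpha<\delta$. Since $[\delta]\in V_\delta$, we can write
$$\phi[\delta]=v+\sum_{\gamma\in W,\ \gamma\geq\delta}r_\gamma[\gamma],$$
where $v$ is a combination of basis elements not of the form $[\gamma]$ with
$\gamma\in W$. Applying $R_j$ gives $\phi[\delta_j]=\sum r_\gamma[\gamma_j]$.
Suppose that $r_\gamma\neq0$ for some $\gamma>\delta$, and take the largest such
$\gamma$. For large $j$ the ordinal $\gamma_j$ exceeds $\delta$ and all other
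indices of nonzero terms. Then $[\gamma_j]$ occurs in $\phi[\delta_j]$, contrary
to $m(\delta_j)<\delta$. Hence $\phi[\delta]=v+r_\delta[\delta]$, and applying
$U$ gives $\phi x=r_\delta x$. So every nonzero vector is an eigenvector, and
$\phi$ is scalar.
\end{proof}

\begin{theorem}\label{t-abelian}
For every integer $n\geq1$ and cardinal $\kappa$ there are a torsion-free
$n$-divisible abelian group $E$ with $|E|\geq\kappa$ and a nonzero $z\in E$ such
that every endomorphism of $E$ which kills $z$ is zero.
\end{theorem}

\begin{proof}
Apply Lemma \ref{l-linear} with $\lambda\geq\kappa$. Let $\rho_1,\rho_2,\dots$
list the maps $F\oplus F\to F$ given by $(x,y)\mapsto x$ and by
$(x,y)\mapsto y-\theta x$ for $\theta\in\Theta\cup\{0,1\}$. Let $P_i$ be the
kernel of $\rho_i$. Choose distinct primes $q_i\nmid n$ and put
$$E=\sum_i\mathbb{Z}[1/(nq_i)]\,P_i\subseteq V\oplus V.$$
This group is torsion-free and $n$-divisible, and contains $F\oplus F$.

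An endomorphism $\psi$ of $E$ extends linearly to $V\oplus V$, and so do the
$\rho_i$. The group $\rho_i(E)$ consists of vectors whose coordinates have
denominators prime to $q_i$, so none of its nonzero elements is divisible in it
by all powers of $q_i$. The elements of $P_i$ are divisible in $E$ by all these
powers. Hence $\rho_i\psi(P_i)=0$, that is, $\psi$ preserves $\mathbb{Q}P_i$.
As $\psi$ preserves $V\oplus0$, $0\oplus V$ and the diagonal, it has the form
$\phi\oplus\phi$. As it preserves the graph of each $\theta\in\Theta$, the map
$\phi$ commutes with $\Theta$. So $\psi$ is scalar, and any $z\neq0$ will do.
\end{proof}

\section{Construction of closed embeddings}\label{s-construction}

Let $S$ be a finite group all of whose automorphisms are inner. Let $p$ be an
odd prime, $a,b\in S$, $A=\gen{a}$ and $N=N_S(A)$. The hypotheses of
\cite{large} are the following.

\begin{itemize}
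\item[P1.] $|A|=p$.
\item[P2.] $b\notin N$.
\item[P3.] $b^2=e$.
\item[P4.] $C_S(a)\cap C_S(b)=\{e\}$.
\item[P5.] Every non-bijective endomorphism of $S$ kills $a$ and $b$.
\item[P6.] No element of $S$ has order $p^2$.
\item[P7.] $p\nmid|N/A|$.
\item[P8.] $N\cap\cj{b}{N}=\{e\}$.
\end{itemize}

\begin{remark}\label{r-self}
By P1 and P7, $A$ is the only Sylow $p$-subgroup of $N$. So whatever normalizes
$N$ normalizes $A$, and $N_S(N)=N$. We shall not use P4 or P6.
\end{remark}

Choose a prime $\ell\nmid|S|$ and a cyclic group $\gen{t}$ of order $\ell$. Put
$$M=N\times\gen{t},\qquad c=ta,\qquad K=M*_NS.$$
The element $cb$ has infinite order, by the first paragraph of the next section.
Given a cardinal $\kappa$, take $E$ and $z$ from Theorem \ref{t-abelian} with
$n=\ell|S|$. From now on we write $E$ multiplicatively. Identify $z$ with $cb$
and put
$$Z=\gen{z},\qquad L=E*_ZK.$$
Since $t=z(ab)^{-1}$, the group $L$ is generated by $S$ and $E$.

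\section{Properties of the construction}

Let $\sigma$ be the path in $T_K$ with vertices $bM,S,M$. The stabilizers of its
two edges are $\cj{b}{N}$ and $N$, so by P8 {\em only the identity fixes
$\sigma$ pointwise}. For $y\in M\smallsetminus N$ the element $yb$ carries
$\sigma$ to the path $M,yS,ybM$. Since $bM\neq M$ and $yS\neq S$, the translates
of $\sigma$ by the powers of $yb$ form a line
$$\Lambda_y:\qquad\cdots-bM-S-M-yS-ybM-\cdots$$
which $yb$ translates by two edges. Thus $yb$ has infinite order and axis
$\Lambda_y$. Conjugation by $b$ takes $yb$ to $(y^{-1}b)^{-1}$, so
$b\Lambda_y=\Lambda_{y^{-1}}$.

\begin{lemma}\label{l-axes}
Let $x\in\gen{t}a$ and $k\in K$. If $\cj{k}{\gen{xb}}\cap Z\neq\{e\}$ then $x=c$
and $k\in Z$.
\end{lemma}

\begin{proof}
The element $xb$ has infinite order, so $x\notin N$. By (T3) we have
$k\Lambda_x=\Lambda_c$. The group $Z$ is transitive on the vertices of type $S$
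in $\Lambda_c$, so after multiplying $k$ on the left by an element of $Z$ we may
assume that $kS=S$. Both lines contain $\sigma$, hence $k$ either fixes $\sigma$
pointwise or reverses it. Since $b$ reverses $\sigma$, we get $k=e$ or $k=b$.
Accordingly $\Lambda_c=\Lambda_y$ with $y=x$ or $y=x^{-1}$.

The two lines continue in the same way beyond $\sigma$, so $cS=yS$ and
$cbM=ybM$. Also $cM=M=yM$. Thus $c^{-1}y$ fixes $\sigma$ pointwise, and $y=c$.
But $x^{-1}\in\gen{t}a^{-1}$ cannot equal $ta$, because $a$ has odd order $p$.
Therefore $k=e$ and $x=c$.
\end{proof}

\begin{lemma}\label{l-E}
\begin{itemize}
\item[(a)] If $g\in L\smallsetminus E$ then $E\cap\cj{g}{E}=\{e\}$.
\item[(b)] Every homomorphism $E\to L$ has its image in a conjugate of $E$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Lemma \ref{l-axes} with $x=c$ gives $Z\cap\cj{k}{Z}=\{e\}$ for
$k\in K\smallsetminus Z$. Apply Lemma \ref{l-tree}(a).

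(b) The image $B$ is abelian and $n$-divisible. We may assume that it contains
some $y\neq e$. By Lemma \ref{l-tree}(b), $y$ fixes a vertex of $T_L$. If $y$
fixes a vertex of type $E$ then by (a) it fixes only one of that type. As $B$
centralizes $y$, it fixes this vertex too, and we are done.

Otherwise $y$ fixes no edge, hence exactly one vertex, which is of type $K$.
Again $B$ fixes this vertex, so we may assume that $B\subseteq K$. By Lemma
\ref{l-tree}(b), applied to $K$, each element of $B$ is conjugate into $M$ or
$S$, and so has order dividing $n$. Since $B$ is $n$-divisible, it is trivial, a
contradiction.
\end{proof}

\begin{lemma}\label{l-centralizer}
The centralizer of $N$ in $L$ is contained in $M$.
\end{lemma}

\begin{proof}
Let $g$ centralize $N$. Then $N\subseteq K\cap\cj{g}{K}$. The nontrivial finite
group $N$ does not embed in $Z$, so $g\in K$ by Lemma \ref{l-tree}(a). Likewise
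$N\subseteq M\cap\cj{g}{M}$. By Remark \ref{r-self} we have
$|N\cap\cj{s}{N}|<|N|$ for all $s\in S\smallsetminus N$, so the same lemma gives
$g\in M$.
\end{proof}

\begin{lemma}\label{l-S}
Every homomorphism $S\to L$, composed with a suitable inner automorphism of $L$,
becomes either the inclusion or an endomorphism of $S$ which kills $a$ and $b$.
\end{lemma}

\begin{proof}
Since $E$ is torsion-free, two applications of (T2) move the image into $S$ or
into $M$. In the second case it lies in $N\subseteq S$, because
$\ell\nmid|S|$. Now use P5 and the fact that the automorphisms of $S$ are inner.
\end{proof}

\section{Proof of the main theorem}\label{s-proof}

\begin{proposition}\label{p-exist}
Every homomorphism $f:S\to L$ extends to an endomorphism of $L$.
\end{proposition}

\begin{proof}
The inclusion extends to the identity, so by Lemma \ref{l-S} we may assume that
$f(a)=f(b)=e$. Extend $f|_N$ to $M$ by sending $t$ to $e$. This extends $f$ to
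$K$. The extension kills $z=tab$, so together with the trivial map on $E$ it
defines an endomorphism of $L$.
\end{proof}

\begin{lemma}\label{l-identity}
The only endomorphism $f$ of $L$ which fixes $S$ pointwise is the identity.
\end{lemma}

\begin{proof}
The element $f(t)$ centralizes $N$, so it lies in $M$ by Lemma
\ref{l-centralizer}. Since $f(t)^\ell=e$, it lies in $\gen{t}$. Thus $f(z)=xb$
with $x\in\gen{t}a$, and $xb\neq e$ because $b\notin M$.

By Lemma \ref{l-E}(b) we have $f(E)\subseteq\cj{g}{E}$ for some $g\in L$. Then
$xb$ fixes the vertices $K$ and $gE$ of $T_L$, hence an edge at $K$. This means
that $\cj{k}{(xb)}\in Z$ for some $k\in K$. Lemma \ref{l-axes} gives $x=c$, that
is, $f(z)=z$.

Now $z\in E\cap\cj{g}{E}$, so $g\in E$ by Lemma \ref{l-E}(a), and
$f(E)\subseteq E$. The endomorphism $y\mapsto f(y)y^{-1}$ of $E$ kills $z$, so it
is trivial. Hence $f$ fixes $E$ and $S$ pointwise, and these generate $L$.
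\end{proof}

\begin{proposition}\label{p-unique}
An endomorphism $f$ of $L$ is determined by its restriction to $S$.
\end{proposition}

\begin{proof}
By Lemmas \ref{l-S} and \ref{l-identity} we may assume that $f(a)=f(b)=e$. Then
$f(z)=f(t)$ has finite order. By Lemma \ref{l-E}(b), $f|_E$ is conjugate to an
endomorphism of $E$. Since $E$ is torsion-free, this endomorphism kills $z$, and
so it is trivial. Thus $f(E)=\{e\}$, and $f$ is determined by $f|_S$.
\end{proof}

\begin{theorem}[Prze\'zdziecki \cite{large}]\label{t-main}
Let $S$ be a finite group without outer automorphisms for which P1--P8 hold, and
let $\kappa$ be a cardinal. Then there is a closed inclusion $S\to L$ with these
properties:
\begin{itemize}
\item[(1)] $|L|\geq\kappa$;
\item[(2)] $L$ is generated by $S$ and an abelian subgroup $E$;
\item[(3)] for some infinite cyclic subgroup $Z\subseteq E$ there is an
epimorphism $\pi:L\to E/Z$ which is trivial on $S$.
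\end{itemize}
\end{theorem}

\begin{proof}
Take $L$ from Section \ref{s-construction}. The inclusion is closed by
Propositions \ref{p-exist} and \ref{p-unique}. We have $|L|\geq|E|\geq\kappa$,
and (2) was noted when $L$ was defined. The quotient map $E\to E/Z$ and the
trivial map on $K$ agree on $Z$, and together they define $\pi$.
\end{proof}

\begin{remark}
Some statement like Theorem \ref{t-abelian} is part of any proof. If $E$ and $Z$
are as in Theorem \ref{t-main} and $h:E/Z\to E$ is a homomorphism, then $h\pi$ is
an endomorphism of $L$ which is trivial on $S$. So $\Hom(E/Z,E)=0$.
\end{remark}

\section{Example: the Mathieu group}

For completeness we include the example of \cite{large}, with the count
suggested there written out.

\begin{example}
Theorem \ref{t-main} applies to $S=M_{11}$.
\end{example}

\begin{proof}
We take the following data from \cite{atlas}. The group $S$ is simple of order
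$2^4\cdot3^2\cdot5\cdot11$, has no outer automorphisms, and contains $165$
involutions. A subgroup $A=\gen{a}$ of order $11$ is self-centralizing, and its
normalizer $N$ has order $55$. The normalizer of a subgroup of order $5$ is a
Frobenius group of order $20$, which has five involutions.

So P1--P7 hold with $p=11$ and any involution $b$. The group $N\cap\cj{b}{N}$ is
normalized by $b$, and does not contain $A$ since $b\notin N$. If it is
nontrivial, it is therefore one of the eleven subgroups of order $5$ in $N$. This
happens for at most $55$ involutions, and each of the others satisfies P8.
\end{proof}

\end{document}
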